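# Subvarieties of quadratic degree on general hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{n+1}$ be a general hypersurface of degree $d\ge\max\{2n,7\}$. We show that every positive-dimensional subvariety of $X$ of degree less than $2d$ is a linear section. Every one of degree at most $d^2/5$ is the intersection of $X$ with a unique subvariety of $\mathbb P^{n+1}$. When $d/n$ is large, $1/5$ can be replaced by $1-\varepsilon$, and it cannot be replaced by $1$. We also prove a conjecture of Chen and Yang, in a larger range than conjectured.

## 1. Introduction

We work over $\mathbb C$. Subvarieties, curves, surfaces and threefolds are integral. Throughout, $n\ge3$ and $X\subset\mathbb P=\mathbb P^{n+1}$ is a hypersurface of degree $d$.

Call a subvariety $Y\subset X$ **cut** if $Y=X\cdot V$ as cycles for some subvariety $V\subset\mathbb P$ not contained in $X$. This is the "generically transverse intersection" of [CY].

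### Previous results

Wu [Wu] proved that on a general threefold of degree $d\ge6$, curves of degree at most $2d-2$ are plane sections. Chen, Church and Zhao [CCZ] showed that positive-dimensional subvarieties of a general $X$ have degree at least $d$ when $d\gg n$. The best classification results I know in arbitrary dimension are those of Chen and Yang [CY]. For $X$ general and $\dim Y\ge1$ they prove:

* **(A)** If $d\ge2n$ and $\deg Y\le d+2$, then $Y$ is a linear section of $X$.
* **(B)** If $d\ge d_0(s,n)$ and $\deg Y\le sd$, then $Y$ is cut by a unique $V$. For $s\ge2$ their threshold is
$$\max\Big\{(s+1)(s+3n-1),\ \tfrac{2(s+1)}{(n-1)(s-1)}\prod_{i=1}^{n-1}\sqrt[n-i]{n!(s+1)}\Big\}.$$

Thus (B) reaches degree at most $d^{3/2}$. Chen and Yang also conjecture that curves of degree at most $d$ are planar when $\frac32n+2\le d\le2n-1$.

Huang, Kadets and Martin [HKM] prove an analogue of (B), which includes zero-cycles, for $d\ge4sn+3s^3-s^2+1$. It applies to cycles defined over the function field of the space of hypersurfaces. Griffiths and Harris [GH] conjectured, for very general threefolds with $d\ge 6$, that $d$ divides the degree of every curve. Building on work of Kollár, Paulsen [Pa] proved this and its higher-dimensional analogue for a set of $d$ of positive density.

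### New results

In the following theorems $X$ is general and $Y\subset X$ is a subvariety of positive dimension.

**Theorem 1.** *Let $d\ge\max\{2n,7\}$. If*
$$\deg Y\le\max\{2d-1,\ d^2/5\},$$
*then $Y$ is cut by a unique subvariety. In particular, if $\deg Y<2d$, then $Y$ is a linear section of $X$.*

The last assertion is optimal in both parameters: quadric sections have degree $2d$, and $X$ contains lines if $d<2n$. The condition $d\ge7$ excludes only the sextic threefold, where Wu's theorem applies up to degree $10$.

**Theorem 2.**

(a) *For every $\varepsilon\in(0,1)$ there is a constant $\kappa(\varepsilon)$ such that, if $d\ge\kappa(\varepsilon)n$ and $\deg Y\le(1-\varepsilon)d^2$, then $Y$ is cut by a unique subvariety.*

(b) *For every $K\ge1$ there is a constant $\kappa'(K)$ such that, if $d\ge\kappa'(K)n$ and $\deg Y\le Kd^2$, then $d$ divides $\deg Y$.*

The constants are independent of $n$, but I do not make them explicit. Part (a) is asymptotically sharp, because uniqueness fails in degree $d^2$. Existence fails in some degree at most $2d(d-1)$. Both examples are in §7.

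Consequently the best possible threshold in (B) satisfies
$$\max\{2n,s+1\}\le d_0(s,n)\le\max\{2n,5s\},\qquad \frac{d_0(s,n)}s\to1\ \text{ as }\ \frac sn\to\infty .$$

**Theorem 3.** *Let $3d\ge4n+4$. If $\deg Y\le d$, then $Y$ lies in a linear space of dimension $\dim Y+1$.*

This proves the conjecture of [CY]. The range is optimal, since a general $X$ contains twisted cubics when $3d\le4n+3$ [Fu].

Theorems 1 and 3 come from a sharper parameter count (§3) and a lifting lemma (§2). For Theorem 2 we show that a minimal counterexample lies on a threefold of bounded degree (§4). We then prove a Noether–Lefschetz theorem for families of small codimension on an arbitrary threefold (§5).

### Conventions

Write $R=\bigoplus R_t$ for the coordinate ring of $\mathbb P$, and $X_F$ for the hypersurface defined by $F\in R_d$. The hyperplane class and its pullbacks are denoted by $H$, and $\mathrm{HF}_Z$ is the Hilbert function of $Z$. For fixed $n$ and $d$ we consider only subvarieties of bounded degree. All conditions on $X$ are therefore constructible, and "very general" can be replaced by "general".

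## 2. Four geometric lemmas

An equidimensional closed set of degree $k$ is a set-theoretic intersection of hypersurfaces of degree $k$, namely cones over it. Lemmas 2.1–2.3 adapt arguments from [CY, §4].

**Lemma 2.1.** *Let $V\not\subset X$ be a positive-dimensional variety with $X\cdot V$ reduced. If an equidimensional closed set $V'$ of degree $k<d$ contains $X\cap V$, then $V\subset V'$.*

*Proof.* Otherwise some hypersurface of degree $k$ contains $V'$ but not $V$. Bézout's theorem then gives $d\deg V\le k\deg V$. ∎

In particular, a reduced cycle of degree less than $d^2$ equals $X\cdot V$ for at most one effective cycle $V$ meeting $X$ properly. This gives all the uniqueness assertions.

**Lemma 2.2.** *Let $d\ge 2$, and let $C\subset X$ have minimal degree $\delta$ among curves that are not cut. Then $C$ lies on no surface $S$ of degree $s<\min\{d,2\delta/d\}$.*

*Proof.* If $S\subset X$, a general hyperplane section of $S$ is a curve of degree $s<\min\{d,\delta\}$. It is not cut, contradicting minimality.

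So $X\cdot S=C+Z$ with $Z$ effective and $0<\deg Z<\delta$. By minimality, a component of $Z$ equals $X\cdot S'$, where $\deg S'<s$. Lemma 2.1 gives $S'=S$, a contradiction. ∎

**Lemma 2.3.** *Assume $X$ contains no curve of degree less than $d$. Let $Y\subset X$ have dimension $m\ge1$ and degree less than $d^2$. Suppose that for a general hyperplane $\Pi$ there is an effective $m$-cycle $V_\Pi$, meeting $X$ properly, with $Y\cdot\Pi=X\cdot V_\Pi$. Then $Y$ is cut.*

*Proof.* Take a general pencil $(\Pi_t)$. The cycles $V_{\Pi_t}$ are unique for general $t$, so they define a morphism from $\mathbb P^1$ to a Chow variety. Let $\mathcal V$ be the corresponding effective cycle on $\mathbb P\times\mathbb P^1$.

Every fibre of $\mathcal V$ is an $m$-cycle of degree less than $d$, so it has no component in $X$. Hence $\mathcal V\cdot(X\times\mathbb P^1)$ has no vertical component. It therefore equals the graph of the pencil map $Y\dashrightarrow\mathbb P^1$.

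Pushing forward gives $Y=X\cdot V$ for an effective cycle $V$. Since $Y$ is a prime cycle, so is $V$. ∎

By induction on $\dim Y$, it now suffices to prove Theorems 1 and 2(a) for curves. Theorems 2(b) and 3 reduce to curves by taking general linear sections.

For $x=(x_0,\dots,x_r)\in R_1^{r+1}$, write $x(C)\subset\mathbb P^r$ for the corresponding projection of a curve $C$. For general $x$ we denote it by $C_r$.

**Lemma 2.4.** *Let $C\subset\mathbb P$ be a curve and let $j\in\{2,3\}$. Suppose the ideal of $C_{j+1}$ contains a nonzero form $G$ of degree $v$ that divides all its forms of degree at most $2v-1$. Then $C$ lies on a $j$-dimensional variety of degree $v$.*

*In particular, if $C_3$ lies on a surface of degree at most $v$ and $\deg C>v(2v-1)$, then so does $C$.*

*Proof.* The form $G$ is irreducible and unique up to a scalar. We may let it vary regularly with $x$ on an open set. Resolve the total space of the hypersurfaces $V=\{G=0\}$, and shrink the base so that we get a smooth family of resolutions $\widetilde V\to V$.

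Fix $x$ in this open set, and fix $y\in R_1$. Let $G_i$ be the partial derivatives of $G$. Let $A_i$ be the derivative of the form $G$ under the variation $x_i\mapsto x_i+ty$. Differentiating the identity $G(x)|_C=0$ gives
$$A_i+yG_i=0\quad\text{on }C.$$
So the forms $A_iG_l-A_lG_i$, of degree $2v-1$, vanish on $x(C)$ and hence on $V$. There is therefore a rational section $\tilde y$ of $\mathcal O_V(1)$ with $A_i=-\tilde yG_i$ for all $i$.

Trivialize the smooth family locally in the analytic topology, and differentiate the identity $G=0$ along it. This shows that every $A_i$ lies in the nonzero ideal $J=(G_0,\dots,G_{j+1})\mathcal O_{\widetilde V}$. Thus $\tilde yJ\subset J$ locally. So $\tilde y$ is regular on $\widetilde V$, and hence on the normalization $\widehat V$.

By minimality of $v$, some $G_i$ does not vanish on $x(C)$. Hence $V$ is smooth at the generic point of $x(C)$, and $\tilde y=y$ along $C$.

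Complete $x$ to a basis of $R_1$ and apply this to each new basis vector $y$. We obtain a morphism $\widehat V\to\mathbb P$ lifting $\widehat V\to\mathbb P^{j+1}$. Its image has degree $v$ and contains $C$.

For the last assertion, take $v$ minimal. The hypothesis then follows from Bézout's theorem. ∎

## 3. Proofs of Theorems 1 and 3

### 3.1. Castelnuovo theory

Let $C$ be a curve of degree $\delta$ spanning $\mathbb P^r$, with $r\ge2$. Let $\widetilde C$ be its normalization, $g$ its geometric genus, and $\Gamma$ a general hyperplane section. Put
$$h=h^0(\widetilde C,H),\qquad \alpha_i=h^0(\widetilde C,iH)-h^0(\widetilde C,(i-1)H),\qquad p=\sum_{i\ge1}(\delta-\mathrm{HF}_\Gamma(i)).$$
Then $r+1\le h\le\delta+1$, $\ \alpha_i\ge\mathrm{HF}_\Gamma(i)$, and $g=\sum_{i\ge1}(\delta-\alpha_i)$. By uniform position [ACGH, Ch. III], both $a_i=\alpha_i$ and $a_i=\mathrm{HF}_\Gamma(i)$ satisfy
$$a_{i+j}\ge\min\{\delta,\ a_i+a_j-1\}.\tag{1}$$

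For real $u>1$ set $\pi(u)=\sum_{i\ge1}(\delta-1-i(u-1))_+$. This is a convex, nonincreasing function, with
$$\pi(3)\le(\delta-2)^2/4,\qquad \pi(4)\le(\delta-2)(\delta-3)/6,\qquad \pi(\delta)=0.$$
Since $\mathrm{HF}_\Gamma(1)=r$ and $\alpha_1=h-1$, we have
$$p\le\pi(r),\qquad g\le\pi(h-1),\qquad g+h\le p+r+1.\tag{2}$$

Suppose $r\ge3$. Let $\sigma$ be the least degree of a nonzero form on a general plane vanishing on its section $\Gamma'$ of $C_3$. We use two classical results.

* *Laudal's lemma* [Lau, GP2]. If $\delta>\sigma^2+\sigma$, then $C_3$ lies on a surface of degree $\sigma$.
* *Connectedness of the numerical character* [GP1]. There are integers $n_0\ge\dots\ge n_{\sigma-1}\ge\sigma$ with $n_i\le n_{i+1}+1$ such that $\mathrm{HF}_{\Gamma'}(j)-\mathrm{HF}_{\Gamma'}(j-1)=\#\{i:i\le j<n_i\}$.

The second gives $\delta=\sum(n_i-i)\ge\sigma(\sigma+1)/2$. Projection can only increase $p$, so
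$$2p-2\le\sum(n_i-i)(n_i+i-1)-2\delta.$$
The first factor in the sum decreases with $i$, and the second is nondecreasing. Chebyshev's sum inequality yields
$$2p-2\le\delta(\delta/\sigma+\sigma-4).\tag{3}$$

It follows that
$$\sigma\ge3\ \Longrightarrow\ 2p-2\le\delta(\delta/3-1).\tag{4}$$
Indeed, (3) gives this if $\sigma=3$ or $3\sigma\le\delta$. The remaining cases are $\sigma=4$ with $\delta=10$ or $11$. There the characters are $(4,4,4,4)$ and $(5,4,4,4)$, giving $p\le11$ and $p\le14$.

### 3.2. The parameter count

Put $\nu=n-1$. We count parameters through a plane projection, in the spirit of [EH].

**Proposition 3.1.** *A curve of bounded degree with $r\ge2$ on a general $X$ satisfies*
$$(d-3)\delta+2\ \le\ p+g+(r-2)h+(r+1)(n+1-r)\ \le\ p+g+\nu h.\tag{5}$$

*Proof.* Consider the constructible family of curves with given $\delta,g,r,h,p$. Containing one of them imposes
$$\mathrm{HF}_C(d)\ge\sum_{i=0}^d\mathrm{HF}_\Gamma(i)\ge d\delta+1-p$$
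conditions on $X$. If a general $X$ contains a member, the family has at least this dimension.

On the other hand, the span depends on $(r+1)(n+1-r)$ parameters. In a fixed $\mathbb P^r$, take an irreducible family of these curves, and a projection to $\mathbb P^2$ that is finite and birational on its general member. Integral plane curves of degree $\delta$ and geometric genus $g$ depend on at most $3\delta+g-1$ parameters [Ha]. Given its plane image, $C$ is determined by $r-2$ further elements of $H^0(\widetilde C,H)$. Thus
$$d\delta+1-p\le3\delta+g-1+(r-2)h+(r+1)(n+1-r).$$
The second inequality in (5) follows from $r+1\le h$. ∎

### 3.3. Proof of Theorem 3

Put $b=d-n-2$. The hypothesis says $\nu\le3b+1$, so $b\ge1$ and $d\ge6$.

Suppose $3\le r\le\delta\le d$, and put $\Lambda=(d-3)\delta+2$. Then
$$\Lambda-\nu(\delta+1)=b\delta+2-\nu>b(\delta-3)\ge b(\delta-r)\ge0.\tag{6}$$
By (2) and (5),
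$$\Lambda\le\pi(r)+\pi(h-1)+(r-2)h+(r+1)(n+1-r).$$
The right side is convex in $h$. It suffices to show that it is less than $\Lambda$ at $h=\delta+1$ and at $h=r+1$.

At $h=\delta+1$ it equals $\pi(r)+\nu(\delta+1)-(n+1-r)(\delta-r)$. Since $3\le r\le d-2$, we have $(d-r)(r-1)\ge d-1$. So $\pi(r)$ has at most $d-r-1$ nonzero terms, each at most $\delta-r$. The value is therefore at most $\nu(\delta+1)+b(\delta-r)$, which is less than $\Lambda$ by (6).

At $h=r+1$ it equals $2\pi(r)+\nu(r+1)$, which is convex in $r\in[3,\delta]$. For $r=\delta$, use (6). For $r=3<\delta$, we have $4\le\delta\le2d-6$, and so
$$\Lambda-2\pi(3)\ge\delta(d-1-\delta/2)\ge4(d-3)>4\nu .$$
This contradiction shows that $r\le2$. ∎

### 3.4. Proof of Theorem 1

Now $\nu\le d/2-1$ and $d\ge7$. Let $C$ have minimal degree $\delta$ among curves that are not cut, and suppose $\delta\le\max\{2d-1,d^2/5\}$.

Recall that $X$ contains no lines. So if $C$ is planar, then $2\le\delta\le d-2$. In that case (5), with $g\le p=\binom{\delta-1}2$, gives
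$$2(d-2)\le\delta(d-\delta)\le3\nu,$$
which is false. Hence $r\ge3$, and $\delta>d$ by Theorem 3.

**Case 1: $\delta\le2d-1$ and $r=3$.** By Lemma 2.2, $C$ lies on no quadric surface, so $\sigma\ge3$ by Laudal's lemma. From (2) and (5) we get $(d-3)\delta+2\le2p+4\nu$. Then (4) gives
$$4\nu\ge\delta(d-2-\delta/3)\ge(2d-1)(d-5)/3 .$$
This is false for $d\ge8$. For $d=7$ we have $\nu=2$, and it reads $8\ge26/3$, which is also false.

**Case 2: $\delta\le2d-1$ and $r\ge4$.** Here $p\le\pi(4)$. Convexity gives $g+\nu h\le\max\{\pi(4)+5\nu,\ \nu(\delta+1)\}$. So (5) implies
$$\delta(3d-4-\delta)\le15\nu\qquad\text{or}\qquad\delta(3d-7-\delta)\le3d-12 .$$
For $d\le\delta\le2d-1$, the left sides are at least $(2d-1)(d-3)$ and $(2d-1)(d-6)$ respectively. Both inequalities fail for $d\ge7$.

**Case 3: $2d\le\delta\le d^2/5$.** Then $d\ge10$. Put $\tau=3\delta/(2d)$, so that $3\le\tau\le3d/10$ and $2\tau^2<\delta$.

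If $\sigma<\tau$, then Laudal's lemma and Lemma 2.4 put $C$ on a surface of degree at most $\sigma$. This contradicts Lemma 2.2, so $\sigma\ge\tau$. Also $\sigma\tau\le\delta$, because $\sigma^2\le2\delta$. Hence (3) gives
$$g\le p\le P:=1+\frac\delta2\Big(\frac\delta\tau+\tau-4\Big)\le1+\delta\Big(\frac{29d}{60}-2\Big).$$
Comparing the sum defining $\pi$ with an integral, we find
$$\pi(\tau+1)\le\frac{(\delta-1-\tau/2)^2}{2\tau}=P-\frac{(\tau-2)\big(4\delta(\tau-1)-\tau+2\big)}{8\tau}\le P .$$
Use $g\le P$ when $h\le\tau+2$, and convexity of $\pi(h-1)+\nu h$ when $h\ge\tau+2$. In both cases
$$g+\nu h\le\max\{P+\nu(\tau+2),\ \nu(\delta+1)\}.$$
If the first term is the maximum, (5) gives
$$\delta(1+d/30)\le\nu(\tau+2)\le\tfrac d2\cdot\tfrac53\tau=\tfrac54\delta,$$
which is false for $d\ge10$. If the second is the maximum, (5) gives $\delta d/60\le d/2-2$. Since $\delta\ge2d$, this implies $d^2-15d+60\le0$, which is impossible. ∎

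## 4. Curves of large genus lie on small surfaces or threefolds

We need a form of an estimate of Chardin and Philippon [CP].

**Lemma 4.1.** *Let $V\subset\mathbb P^r$ be a $j$-dimensional irreducible component of the zero locus of some forms of degree $m$. Then $\mathrm{HF}_V(t)\ge\deg V\cdot(t-rm)^j/j!$ for $t\ge rm$.*

*Proof.* We may assume $e=r-j>0$. A general $\mathbb P^e$ meets $V$ in $\deg V$ points. These are isolated zeros of the ideal sheaf $\mathfrak b$ generated by the restricted forms, and hence isolated zeros of the multiplier ideal $\mathcal J(\mathfrak b^e)$.

Nadel vanishing [Laz, §9.4] gives $H^1(\mathcal J(\mathfrak b^e)(t))=0$ for $t\ge em$. So the points impose independent conditions in these degrees. Now apply the inequality $\mathrm{HF}_Z(t)-\mathrm{HF}_Z(t-1)\ge\mathrm{HF}_{Z\cap\Pi}(t)$ to $j$ successive general hyperplanes. This gives $\mathrm{HF}_V(t)\ge\deg V\binom{t-em+j}j$. ∎

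**Proposition 4.2.** *Given $K\ge1$ and $\eta\in(0,1)$, there are constants $w_0,\kappa_0$ with the following property. Suppose $d\ge\kappa_0n$, and $C\subset\mathbb P$ is a curve with*
$$d^2/5\le\delta\le Kd^2,\qquad 2g-2\ge(d-2n-1)\delta .$$
*Then $C$ lies on a surface of degree at most $v:=(1+\eta)\delta/d$, or on a threefold of degree at most $w_0$.*

*Proof.* Choose a small $\theta>0$ with $(1-4\theta)(1-6\theta)^5\ge1/(1+\eta)$. Put $w_0=\lceil7K\theta^{-5}\rceil$, and $m_i=\lfloor\theta^id\rfloor$ for $1\le i\le6$. Throughout, $d/n$ is large in terms of $K$ and $\eta$.

*Step 1: an upper bound for Hilbert functions.* By (1),
$$g\le m\sum_{q\ge0}\big(\delta-q(\alpha_m-1)\big)_+\le m\delta+\frac{m\delta^2}{2(\alpha_m-1)} .$$
So $\alpha_m\le1+m\delta/((1-3\theta)d)$ for $1\le m\le\theta d$. Summing, every general projection satisfies
$$\mathrm{HF}_{C_r}(m_i)\le h^0(\widetilde C,m_iH)\le\frac{m_i^2\,\delta}{2(1-4\theta)d}.\tag{7}$$

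*Step 2: the conclusion holds for $C_r$, where $r=\min\{5,n+1\}$.* Let $B_i$ be the zero locus of the forms of degree $m_i$ vanishing on $C_r$. Then $B_1\subset\dots\subset B_6$.

The largest dimension of a component of $B_i$ containing $C_r$ lies between $1$ and $5$. So it takes the same value $j$ for some $i$ and $i+1$. Hence $B_i$ and $B_{i+1}$ have a common component $V\supset C_r$ of dimension $j$.

Since $\mathrm{HF}_V(m_i)=\mathrm{HF}_{C_r}(m_i)$, Lemma 4.1 and (7) give
$$\deg V\le(1+\eta)\,\frac{j!}2\,\frac\delta d\,m_i^{2-j}.$$
For $j=1$ the right side is less than $\delta$, and for $j\ge4$ it is less than $1$. Both are impossible. For $j=2$ we get $\deg V\le v$, and for $j=3$ we get $\deg V\le w_0$.

This finishes the proof if $n\le4$. Assume from now on that $n\ge5$.

*Step 3: suppose $C_4$ lies on a hypersurface of degree at most $w_0$.* Take one of least degree. If Lemma 2.4 applies with $j=3$, we are done. Otherwise $C_4$, and hence $C_3$, lies on a surface of degree at most $2w_0^2$. By the last part of Lemma 2.4, so does $C$. Since $2w_0^2\le v$, we are again done.

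*Step 4: suppose $C_4$ lies on no such hypersurface.* Then $C_5$ lies on no threefold of degree at most $w_0$. By Step 2, it lies on a surface of degree at most $v$.

We claim that $C_4$ lies on only finitely many surfaces of degree at most $v$. Let $B$ be the zero locus of the forms of degree $m_1$ vanishing on $C_4$. Since $m_1v<\delta$, every such surface lies in $B$. If a component of $B$ containing $C_4$ had dimension at least $3$, then
$$\mathrm{HF}_{C_4}(m_1)\ge\binom{m_1+4}4-\binom{m_1-w_0+4}4\sim\frac{w_0m_1^3}6,$$
contradicting (7). So each such surface is a component of $B$, which proves the claim.

Consider the pairs $(x,y)\in R_1^5\times R_1$ such that $(x,y)(C)$ lies on a surface of degree at most $v$ that misses $[0:\dots:0:1]$ and projects birationally from that point. They form a constructible set. This set is dense, as one sees by a general change of coordinates in $\mathbb P^5$.

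Fix a general $x$. For general $y$ we then obtain one of the finitely many surfaces $S\supset x(C)$ above, and a curve $C^\sharp$ over $x(C)$ in the normalization $\widehat S$, with the following property: the pullback of $y|_C$ to $C^\sharp$ extends to a section of $\mathcal O_{\widehat S}(1)$.

There are finitely many pairs $(S,C^\sharp)$. For each pair, the forms $y$ with this extension property form a linear subspace of $R_1$. The union of these subspaces is dense, so one of them is all of $R_1$. The extensions define a morphism $\widehat S\to\mathbb P$ lifting $\widehat S\to\mathbb P^4$. Its image contains $C$ and has degree at most $v$. ∎

## 5. A Noether–Lefschetz theorem in small codimension

For smooth surfaces in $\mathbb P^3$, sharp results of this kind are due to Green and Voisin (see [Gr1]). We must allow an arbitrary threefold and singular sections of it.

**Proposition 5.1.** *Let $W\subset\mathbb P$ be a threefold with normalization $\widehat W$. Let $c\ge1$ and $d\ge2c+4$, and let $\mathcal N\subset R_d$ be a constructible cone of codimension at most $c$. Then there are $F\in\mathcal N$, a resolution $\mu:W'\to W$, and a decomposition $\mu^*X_F=T+E$ with these properties.*

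1. *The exceptional locus $\mathcal E$ of $W'\to\widehat W$ is a simple normal crossing divisor, and $\mu$ is an isomorphism over all but finitely many smooth points of $W$.*
2. *$E$ is effective, $\mu(E)$ is finite, and $|2cH-E|$ is base point free.*
3. *$T$ is smooth, connected, and transverse to all strata of $\mathcal E$.*
4. *$\operatorname{Pic}T$ is generated by $\operatorname{Pic}W'$ and the components of $T\cap\mathcal E$.*

*Proof.* **Step 1: removing base points of the tangent spaces to $\mathcal N$.** Consider triples $(q,\mathfrak a,\mathcal N')$ where:

* $\mathfrak a\subset\mathcal O_{\mathbb P}$ is an ideal sheaf containing a product $\mathfrak m_{z_1}^2\cdots\mathfrak m_{z_q}^2$ of squares of ideals of points, not necessarily distinct;
* $\mathcal N'\subset\mathcal N$ is a smooth irreducible locally closed cone, contained in $L:=H^0(\mathfrak a(d))$ with codimension at most $c-q$.

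Such a triple exists with $q=0$. Choose one with $q\le c$ maximal, and replace $\mathcal N$ by $\mathcal N'$.

Fat points of total multiplicity $2q$ impose independent conditions in degree $2q-1$. So $\mathfrak a$ is $2q$-regular, and $L$ embeds $\mathbb P(\mathfrak a)=\operatorname{Proj}\operatorname{Sym}\mathfrak a$ in a projective space. Let $Q\subset L^*\setminus\{0\}$ be the cone over the image. It consists of the nonzero functionals $\phi$ that factor through the fibre of $\mathfrak a(d)$ at some point $z_\phi$.

We claim that for general $F\in\mathcal N$, the tangent space $U_F=T_F\mathcal N\subset L$ generates $\mathfrak a(d)$.

Suppose not. Then some component $I$ of $\{(F,\phi)\in\mathcal N\times Q:\phi(U_F)=0\}$ dominates $\mathcal N$, and $\dim I\ge\dim\mathcal N+1$. Let $P$ be the closure of its image in $Q$.

Since $F\in U_F$, we have $\phi(F)=0$ on $I$. Differentiating and using $\phi(\dot F)=0$ gives $\dot\phi(F)=0$. By generic smoothness, the fibre $I_\phi$ over a general $\phi\in P$ lies in $L'=(T_\phi P)^\perp$. Now
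$$\dim L'=\dim L-\dim P,\qquad \dim I_\phi\ge\dim\mathcal N+1-\dim P .$$
So the cone $I_\phi$ has codimension at most $c-q-1$ in $L'$.

In an affine chart around $z=z_\phi$, the functional $\phi$ extends to the ideal $\mathfrak a$ and satisfies $\phi(fa)=f(z_\phi)\phi(a)$. The same holds for nearby points of $P$. Differentiating gives
$$\dot\phi(fa)=f(z)\dot\phi(a)+df_z(\dot z)\phi(a).$$
Also $\phi\in T_\phi P$, because $P$ is a cone. Hence the common kernel of the $\dot\phi\in T_\phi P$ is an ideal $\mathfrak a'\supset\mathfrak m_z^2\mathfrak a$, and $L'=H^0(\mathfrak a'(d))$. This contradicts the maximality of $q$ and proves the claim.

Shrink $\mathcal N$ so that every $U_F$ generates $\mathfrak a(d)$.

**Step 2: for $U=U_F$ we have $U\cdot R_{c-q}=L\cdot R_{c-q}$.** Let $J=\bigoplus_tH^0(\mathfrak a(t))$ and $N=J/(U)$. Then $\dim N_d\le c-q$.

For $a\in J_{2q}$, the space $\{G\in R_{d-2q}:Ga\in U\}$ has codimension at most $c-q\le d-2q$. By Green's restriction theorem [Gr2], a subspace of $R_e$ of codimension at most $e$ restricts onto all forms of degree $e$ on a general hyperplane. Apply this as $a$ runs through a basis of $J_{2q}$. It follows that for a general linear form $x$, the map $x:N_{t-1}\to N_t$ is onto for all $t\ge d$.

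Suppose $\dim N_t=\dim N_{t+1}>0$ for some $t\ge d$. Then $x:N_t\to N_{t+1}$ is bijective, and the coordinates $x_i$ define operators $A_i=x^{-1}x_i$ on $N_t$. They commute, because $A_jA_i(xu)=x^{-1}(x_jx_iu)$ for $u\in N_{t-1}$.

Choose $0\ne\psi\in N_t^*$ with $\psi A_i=z_i\psi$ for all $i$. Then $x(z)=1$, so $z=(z_i)$ defines a point of $\mathbb P$. Every relation $\sum x_iu_i=0$ with $u_i\in J_t$ gives $\sum z_i\psi(u_i)=0$. By regularity, $J_{\ge t}$ has a linear presentation. So $\psi$ extends to a surjection $J_{\ge t}\to(R/I_z)(-t)$ that kills $UR_{t-d}$. Then $U$ does not generate $\mathfrak a(d)$ at $z$, a contradiction.

Thus $\dim N_t$ decreases strictly until it is zero, and $N_{d+c-q}=0$.

**Step 3: the resolution.** Choose $\mu$ as in (1) with $\mathfrak a\mathcal O_{W'}=\mathcal O(-E)$. Then $|2qH-E|$ is base point free, which gives (2).

The space $L$ defines a morphism $f$ from $W'$ onto a projective threefold $\overline W\subset\mathbb P(\mathfrak a)$. It is birational, since $\mu$ factors through it. For $F\in L$ let $T_F\in|dH-E|$ be the corresponding divisor. It is nef and big, so Kawamata–Viehweg vanishing gives
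$$H^1(\mathcal O(-T_F))=H^2(\mathcal O(-T_F))=0.\tag{8}$$
In particular $T_F$ is connected.

Let $L^\circ\subset L$ be the open set where (3) holds. Over it, the pairs $(T_F,T_F\cap\mathcal E)$ form a topologically locally trivial family. Each $U_F$ generates $\mathcal O(dH-E)$. So the universal section over $\mathcal N$ is transverse to zero on $W'$ and on every stratum of $\mathcal E$. By generic smoothness we may assume $\mathcal N\subset L^\circ$.

Put $\mathcal F=\mu_*\mathcal O(K_{W'}-E)$ and $\Omega=H^0(\mathcal F(d))=H^0(K_{W'}+T_F)$. By Kawamata–Viehweg vanishing, $\mathcal F$ is $(2q+4)$-regular. Since $d\ge c+q+4$, we have $\Omega=R_{c-q}\cdot H^0(\mathcal F(d-c+q))$. Step 2 now gives
$$U_F\cdot\Omega=L\cdot\Omega\qquad(F\in\mathcal N).\tag{9}$$
Also $\mathcal F(d)$ is globally generated, and $\mu$ is finite over the generic point of $\mu(T_F)$. So some element of $\Omega$ does not vanish identically on $T_F$.

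**Step 4: topology.** For $F\in L^\circ$ write $T=T_F$. Let $\Theta\subset H^2(T,\mathbb Z)$ be generated by the image of $H^2(W',\mathbb Z)$ and the components of $T\cap\mathcal E$.

*(i) The group $H^2(T,\mathbb Z)/\Theta$ is torsion free.* We may take $F$ generic in $L$. Put $W^\circ=W'\setminus\mathcal E$ and $T^\circ=T\setminus\mathcal E$. The group embeds in the cokernel of $H^2(W',\mathbb Z)\to H^2(T^\circ,\mathbb Z)$, and hence in $H^3(W',T^\circ;\mathbb Z)$.

The map $f$ has finite fibres on the smooth threefold $W^\circ$. By the Lefschetz theorem of Goresky and MacPherson [GM, II.1.2], the pair $(W^\circ,T^\circ)$ is $2$-connected. So $H_2(W',T^\circ;\mathbb Z)$ embeds in $H_2(W',W^\circ;\mathbb Z)\cong H^4(\mathcal E,\mathbb Z)$, which is free. By universal coefficients, $H^3(W',T^\circ;\mathbb Z)$ is torsion free.

*(ii) The monodromy representation $H^2(T,\mathbb C)/\Theta_{\mathbb C}$ is irreducible or zero.* We use Brylinski's theorem [Br; KW, Ch. IV]: the Radon transform is an equivalence between the categories of perverse sheaves on a projective space and on its dual, both taken modulo constant sheaves.

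Apply it to the simple object $IC_{\overline W}$. It shows that the local system formed by the groups $IH^2$ of general hyperplane sections of $\overline W$ has at most one nonconstant simple constituent. The group $IH^2(f(T),\mathbb C)$ is $H^2(T,\mathbb C)$ modulo the $f$-contracted curves, and these lie in $\mathcal E$. So our representation also has at most one nontrivial simple constituent.

The universal surface over the projective space of lines in $L$ is a projective bundle over $W'$. By the invariant cycle theorem, all invariant classes in $H^2(T,\mathbb C)$ come from $W'$. By semisimplicity, the quotient has no trivial constituent. (For these two theorems see [De, 4.1.1 and 4.2.6].) This proves (ii).

**Step 5: periods.** Take $F\in\mathcal N$ very general and $T=T_F$. Let $\lambda$ be the class of a line bundle on $T$. It stays of type $(1,1)$ along $\mathcal N$ near $F$.

Let $\gamma\in H_3(W'\setminus T)$ be the tube over a cycle dual to $\lambda$. For $F'\in L$ near $F$ and $\omega\in\Omega$,
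$$\int_\gamma\frac\omega{F'}=2\pi i\,\Big\langle\lambda,\operatorname{Res}\frac\omega{F'}\Big\rangle .$$
We claim that for all $j\ge0$,
$$\int_\gamma\frac\xi{F'^{\,j+1}}=0\qquad\text{for all }\xi\in L^j\Omega\text{ and all }F'\in\mathcal N\text{ near }F.$$
For $j=0$ this holds because $\lambda$ has type $(1,1)$. Differentiating the statement for $j$ along $\mathcal N$ gives the statement for $j+1$ on the space $U_{F'}L^j\Omega$. By (9), this space is $L^{j+1}\Omega$. The claim follows by induction.

Therefore, for all small $G\in L$,
$$\int_\gamma\frac\omega{F-G}=\sum_{j\ge0}\int_\gamma\frac{G^j\omega}{F^{j+1}}=0 .$$

Let $\mathcal A\subset H^2(T,\mathbb C)$ consist of the classes orthogonal to $\operatorname{Res}(\omega/F')$ for all $\omega\in\Omega$ and all $F'\in L$ near $F$. We have shown that $\lambda\in\mathcal A$.

By analytic continuation, $\mathcal A$ is monodromy invariant. It contains $\Theta_{\mathbb C}$, since residues have type $(2,0)$ and are killed by the Gysin map to $W'$. It is a proper subspace, since some residue is nonzero. By (ii), $\mathcal A=\Theta_{\mathbb C}$. By (i), $\lambda\in\Theta$.

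So $\lambda=\beta|_T$ modulo components of $T\cap\mathcal E$, for some $\beta\in H^2(W',\mathbb Z)$. By (8), $H^2(\mathcal O_{W'})\to H^2(\mathcal O_T)$ is injective, so $\beta$ has type $(1,1)$ and is a divisor class. Again by (8), $\operatorname{Pic}^0W'\to\operatorname{Pic}^0T$ is onto. This proves (4). ∎

## 6. Proof of Theorem 2

We use the genus bound of Clemens, Ein and Voisin [Cl, Ei, V2], in the form recalled in [CY, §4]: every curve on a very general hypersurface of degree $d\ge2n$ satisfies
$$2g-2\ge(d-2n-1)\delta.\tag{10}$$

In part (a), call a curve *bad* if it has degree at most $(1-\varepsilon)d^2$ and is not cut, and put $K=1$, $\eta=\varepsilon$. In part (b), call a curve *bad* if its degree is at most $Kd^2$ and is not divisible by $d$, and put $\eta=1/2$.

Suppose a general $X$ contains a bad curve. All implied constants below depend only on $\varepsilon$ or $K$, and $d/n$ is large in terms of them.

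### Step 1: reduction to a fixed threefold

By Theorem 1, bad curves have degree greater than $d^2/5$. Apply Proposition 4.2 to a bad curve of minimal degree $\delta$, and suppose it lies on a surface $S$ of degree at most $(1+\eta)\delta/d$.

In (a) this contradicts Lemma 2.2. In (b), if $S\not\subset X$, the residual cycle in $X\cdot S$ would contain a bad curve of smaller degree. So $S\subset X$, and by Theorem 1 it is cut by a threefold of degree at most $3K/2\le w_0$.

In all cases, a general $X$ contains a bad curve lying on a threefold of degree at most $w_0$. Such a threefold spans a linear space of dimension at most $w_0+2$. So these threefolds depend on at most $c=O(n)$ parameters.

Hence there are a threefold $W$ of degree $w\le w_0$ and a constructible cone $\mathcal N\subset R_d$ of codimension at most $c$ such that, for every $F\in\mathcal N$:

* $X_F\cap W$ contains a bad curve;
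* $X_F$ satisfies the conclusion of Theorem 1, and (10) holds for its curves of degree at most $Kd^2$.

Take $F,\mu,T,E,\mathcal E$ from Proposition 5.1. Put $X=X_F$, and let $C\subset X\cap W$ be a bad curve, of degree $\delta$.

We have $C\not\subset\operatorname{Sing}W$. Indeed, a polar of a general projection of $W$ to $\mathbb P^4$ shows that $\operatorname{Sing}W$ lies in a union of surfaces of degree less than $w^2$. None of these lies in $X$, so $C\subset\operatorname{Sing}W$ would force $\delta\le w^2d$.

Let $C'\subset T$ be the strict transform of $C$. By Proposition 5.1(4), there is a divisor $D$ on $W'$ with $C'\sim D|_T$ modulo components of $T\cap\mathcal E$.

Since $\mu(E)$ is finite, $H\cdot T\equiv dH^2$. Also $H^2\cdot G=0$ for each component $G$ of $\mathcal E$. So the components of $T\cap\mathcal E$ are exactly the curves on $T$ contracted by $\mu$, and
$$\delta=dk,\qquad k:=D\cdot H^2\in\mathbb Z .$$
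**This proves (b).** We continue with (a), where $k\le(1-\varepsilon)d$.

### Step 2: adjusting $D$

Let $\Sigma=\mu^{-1}(\Pi)$ for a general hyperplane $\Pi$. Put $M=2cH-E$, so that $T\sim M+(d-2c)H$.

The contracted curves on $T$ have negative definite intersection matrix. So there is a $\mathbb Q$-divisor $D^*$, differing from $D$ by components of $\mathcal E$, with $D^*\cdot T\cdot G=0$ for every component $G$ of $\mathcal E$.

*We claim that $D^*$ is orthogonal to every contracted curve on $T$ or on $\Sigma$.* Both $T\cap G$ and $\Sigma\cap G$ are smooth members of base point free systems on $G$. Such a member is irreducible or a union of smooth fibres of a fibration, so its components are numerically equivalent. This settles the case of $T$.

If $\Sigma$ meets $G$, then $H|_G$ and $T|_G$ are nonzero nef classes with product zero. By the Hodge index theorem they are proportional. So $D^*\cdot\Sigma\cdot G=0$, which proves the claim.

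Put $\overline C=D^*|_T$ and $\overline D=D^*|_\Sigma$. By negative definiteness, $\overline C$ is numerically $C'$ plus an effective combination of contracted curves. It therefore meets every curve on $T$ other than $C'$ nonnegatively.

### Step 3: the self-intersection of $\overline C$

We show that
$$\overline C^2\ge-(2n+w)\delta.\tag{11}$$

First, $2g-2\le K_T\cdot\overline C+\overline C^2$. To see this, successively blow down the $(-1)$-curves among the contracted curves. This does not change the right side. Afterwards the canonical class is nonnegative on contracted curves, so $K_T\cdot\overline C\ge K_T\cdot C'$ and $\overline C^2\ge C'^2$. Adjunction gives the inequality.

Next, project $W$ generally to $\mathbb P^4$. The image is smooth at the generic point of the image of $C$. Hence $K_{W'}\sim(w-5)H-\Delta$ modulo components of $\mathcal E$, where the conductor divisor $\Delta$ is effective and does not contain $C'$. So $K_T\cdot\overline C\le(d+w-5)\delta$. Together with (10), this gives (11).

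### Step 4: passing from $T$ to $\Sigma$

Call a curve on $\Sigma$ *special* if it is not contracted and maps into $\operatorname{Sing}W$. We show that
$$\overline D^2\ge-O(nd),\qquad \overline D\cdot G\ge-O(\sqrt{nd})\ \text{ for every special curve }G.\tag{12}$$

For $(P,e)=(H,1)$, $(M,2c)$ or $(T,d)$, the class $P$ is nef and $H\cdot P\equiv eH^2$. By the Hodge index theorem, the form
$$Q_P(\alpha,\beta)=\frac ew(\alpha\cdot H^2)(\beta\cdot H^2)-\alpha\cdot\beta\cdot P$$
on divisor classes is positive semidefinite. It has $H$ in its kernel, and $Q_T=Q_M+(d-2c)Q_H$. By (11),
$$Q_M(D^*,D^*)+(d-2c)\,Q_H(D^*,D^*)\le dk^2/w+(2n+w)d^2 .$$
Since $\overline D^2=k^2/w-Q_H(D^*,D^*)$, the first estimate in (12) follows. We also get $Q_M(D^*,D^*)=O(d^3)$.

By Bertini's theorem, a special curve has the form $G=\mathcal G\cap\Sigma$, where $\mathcal G$ is the strict transform of a prime divisor of $\widehat W$ lying over $\operatorname{Sing}W$.

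Threefolds of degree at most $w_0$ in $\mathbb P^{w_0+2}$ form a bounded family. By Noetherian induction, so do their normalizations together with these prime divisors. So there is $m=O(1)$ such that the ideal sheaf of each such divisor, twisted by $mH$, is globally generated on $\widehat W$.

Pulling back, we get a linear system on $W'$ without fixed components, of class $A=mH-\mathcal G^+$, where $\mathcal G^+-\mathcal G$ is supported on $\mathcal E$. Then $A^2\cdot M\ge0$ and $0\le A\cdot H^2\le mw$. Hence
$$Q_M(\mathcal G^+,\mathcal G^+)=Q_M(A,A)\le2cm^2w=O(n).$$
By Cauchy–Schwarz, $|Q_M(D^*,\mathcal G^+)|=O(\sqrt{nd^3})$. It follows that $D^*\cdot\mathcal G^+\cdot M\le O(\sqrt{nd^3})$.

Since $C'\not\subset\mathcal G^+$, we have $D^*\cdot\mathcal G^+\cdot T\ge0$. By Step 2,
$$(d-2c)\,\overline D\cdot G=D^*\cdot\mathcal G^+\cdot(T-M)\ge-O(\sqrt{nd^3}).$$
This proves (12).

### Step 5: $dH-\overline D$ is nef and big

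On $\Sigma$ put $B=\overline D+\frac{\varepsilon d}{2w}H$. Then $0<B\cdot H\le(1-\varepsilon/2)d$. For $d/n$ large, (12) gives $B^2>0$, so $B$ is big. It also gives $B\cdot G\ge0$ for all special curves $G$. Moreover $B$ is orthogonal to contracted curves.

We claim that every curve $G\subset\Sigma$ satisfies
$$B\cdot G\le(B\cdot H)(H\cdot G).$$
We may assume $B\cdot G>0$. Then $\mu(G)$ is a curve, of some degree $a\le H\cdot G$, and it is cut out set-theoretically by forms of degree $a$. Their pullbacks give a linear system on $\Sigma$ with fixed part $G^+\ge G$ and nef moving part $aH-G^+$.

Every component of $G^+$ other than $G$ is contracted or maps onto $\mu(G)$. In the latter case it is special, by Proposition 5.1(1). Therefore
$$B\cdot G\le B\cdot G^+\le a\,B\cdot H,$$
which proves the claim.

Thus $(1-\varepsilon/2)dH-B$ is nef, and so $dH-\overline D$ is nef and big.

### Step 6: conclusion

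The curve $Z=T\cap\Sigma$ is smooth, connected and disjoint from $\mathcal E$. It is the pullback of $X$ to $\Sigma$, so $Z\sim dH$. The divisor $\Gamma=C'|_Z$ is linearly equivalent to $\lfloor\overline D\rfloor|_Z$.

By Step 5 and Kawamata–Viehweg vanishing, $H^1(\Sigma,\lfloor\overline D\rfloor-Z)=0$. So there is an effective divisor $A$ on $\Sigma$, not containing $Z$, with $A|_Z=\Gamma$. The projection formula gives $X\cdot\mu_*A=C\cdot\Pi$.

This holds for a general hyperplane $\Pi$, so $C$ is cut by Lemma 2.3. This contradiction proves (a). ∎

## 7. Sharpness

Let $X=X_F$ be smooth, with $d\ge3$.

**Uniqueness fails in degree $d^2$.** Take a general linear space $\Lambda$ of dimension at least $3$ and a general $G\in R_d$. The variety $X\cap\Lambda\cap X_G$ has degree $d^2$. It is cut by $\Lambda\cap X_{G+tF}$ for every general $t$.

**Existence fails in some degree at most $2d(d-1)$.** The following is a version of Voisin's construction [V1].

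Restrict to a general $\mathbb P^4$, and choose general coordinates subject to $z=[1:0:0:0:0]\in X$. The quadric cone $W=\{x_1x_4=x_2x_3\}$ contains the planes $P_1=\{x_1=x_2=0\}$ and $P_2=\{x_3=x_4=0\}$. The surface $T=X\cap W$ is a normal complete intersection.

Write $F=F_1+F_2$ with $F_1\in(x_1,x_2)$ and $F_2\in(x_3,x_4)$. The surface $\{F_1=F_2=0\}$ is smooth at $z$, and the quadric is nondegenerate on its tangent plane. So the divisor of $F_1$ on $T$ has multiplicity $2$ at $z$. It therefore equals
$$X\cdot P_1+X\cdot P_2+Z,\qquad z\notin Z,\quad\deg Z=2d(d-1).$$

Suppose every component of $Z$ is cut. Then $Z=X\cdot S$ for an effective $2$-cycle $S$, which lies on $W$ by Lemma 2.1. Since $z\in X$ and $z\notin Z$, the cycle $S$ misses the vertex. It is therefore a Cartier divisor on $W$, defined by a form $G$ of degree $d-1$.

Then $F_1/G$ is a nonzero section of $\mathcal O_T(1)$, and hence a linear form. It vanishes on $X\cap P_1$ and $X\cap P_2$, which together span $\mathbb P^4$. This is a contradiction, so some component of $Z$ is not cut.
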